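# Class numbers of Sylow subgroups in groups with trivial solvable radical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pyber asked whether the number of conjugacy classes of a finite group is at most the product of the class numbers of its Sylow subgroups, one for each prime. We prove this for every finite group with trivial solvable radical, and hence for all almost simple groups and all primitive permutation groups that are not of affine type. This extends a computer-assisted theorem of Benesh and Van on symmetric and alternating groups. The main tool is a bound for the class number in which the characters of a normal subgroup fixed by an element are weighted according to the cycle structure of that element. We do not settle the question for arbitrary finite groups.

## 1. Introduction and notation

Let $k(G)$ be the number of conjugacy classes of a finite group $G$. It is natural to try to bound $k(G)$ in terms of the nilpotent subgroups of $G$. Liebeck and Pyber [9] showed that $k(G)\le |N|^{58/21}$ for some nilpotent subgroup $N$, and Tertooy [12] recently showed that the exponent cannot be lowered to 1. The following problem of Pyber [8, Problem 14.74] uses all Sylow subgroups at once. Here $G_p$ denotes a Sylow $p$-subgroup of $G$.

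**Problem.** *Is it true that $k(G)\le\prod_p k(G_p)$ for every finite group $G$?*

The inequality is obvious if all Sylow subgroups are abelian, and it follows from Gallagher's inequality [4] if $G$ has a Sylow tower. The closest earlier work is by Benesh and Van [1], who proved it for $S_n$ and $A_n$. They used analytic estimates for $n\ge 60000$ and a computer for smaller $n$. We prove the following.

**Theorem A.** *Let $G\ne1$ be a finite group with no nontrivial solvable normal subgroup. Then*
$$k(G)<\prod_p k(G_p).$$
(See 5.1 below.)

This is a partial answer: the Problem for groups with a nontrivial solvable radical is not settled here. Example 5.2 shows that the inequality is asymptotically tight for such groups.

In Theorem A the socle is a product of simple groups, which $G$ may permute in an arbitrary way. This permutation action can lower the Sylow class numbers by a factor exponential in the number of simple factors. When these are copies of $A_5$, our estimates leave no room to multiply by the class number of the permutation group as well. We avoid this loss with the next lemma. For a permutation $g$ of $m$ points, let $\operatorname{ind}(g)$ be $m$ minus the number of cycles of $g$, fixed points included.

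**Lemma B.** *Let $G$ be a finite group acting on a finite set with kernel $K$. Then*
$$k(G)\le\max_{g\in G}\,4^{\operatorname{ind}(g)}\,|\operatorname{Irr}_g(K)|,$$
*where $\operatorname{Irr}_g(K)$ is the set of $g$-invariant irreducible characters of $K$.*
(See 2.2 below.)

Bounds for $k(G)$ through the largest number of classes or characters of a normal subgroup fixed by an element are due to Keller [7], and Lemma B is a weighted bound of this kind. Related estimates for primitive groups with nonabelian socle are in Garzoni and Gill [6].

In Sections 2 and 3 we bound the two sides of Theorem A by products over the simple factors of the socle. In Section 4 we compare these bounds for each simple group, using the classification.

All groups are finite, "simple" means nonabelian simple, and $n_p$ is the $p$-part of an integer $n$. We use the following facts.

- If $N\unlhd G$ and $\theta\in\operatorname{Irr}(N)$ has inertia group $G_\theta$, then at most $k(G_\theta/N)$ irreducible characters of $G$ lie over $\theta$. Also $k(G)\le k(N)k(G/N)$. See [4].
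- A permutation group of degree $d$ has at most $2^{d-1}$ conjugacy classes [9, Theorem 2].
- If $a\ge2$, $e\ge3$ and $(a,e)\ne(2,6)$, there is a prime modulo which $a$ has order $e$ (Zsigmondy [14]). Such a prime is congruent to 1 modulo $e$, and so is at least 5.

Orders, outer automorphism groups and class numbers of individual simple groups are taken from [2].

## 2. Characters fixed by a permutation of the simple factors

We begin by bounding the class number of a permutation group by an average over its elements.

**2.1 Lemma.** *If $X\le S_m$, then $k(X)\le\frac1{|X|}\sum_{x\in X}4^{\operatorname{ind}(x)}$.*

*Proof.* Let $X$ have $s$ orbits, of sizes $d_1,\dots,d_s$. Fixing these orbits pointwise one after another gives a normal series whose factors are permutation groups of degrees $d_1,\dots,d_s$. Hence
$$k(X)\le\prod_i2^{d_i-1}=2^{m-s}.$$
If $x$ has $\operatorname{fix}(x)$ fixed points, then $\operatorname{ind}(x)\ge(m-\operatorname{fix}(x))/2$. The average of $\operatorname{fix}(x)$ is $s$, so the average of $\operatorname{ind}(x)$ is at least $(m-s)/2$. The inequality between the arithmetic and geometric means finishes the proof. ◇

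**2.2 Lemma.** *Let $G$ act on a finite set with kernel $K$, and put $T=G/K$. Then*
$$k(G)\le\frac1{|T|}\sum_{x\in T}4^{\operatorname{ind}(x)}|\operatorname{Irr}_x(K)|.$$
*In particular, Lemma B holds.*

*Proof.* Sum Gallagher's bound over the $T$-orbits on $\operatorname{Irr}(K)$ and apply 2.1 to each stabilizer. This gives
$$k(G)\le\sum_{\theta\in\operatorname{Irr}(K)}\frac{|T_\theta|}{|T|}\,k(T_\theta)\le\frac1{|T|}\sum_{\theta\in\operatorname{Irr}(K)}\ \sum_{x\in T_\theta}4^{\operatorname{ind}(x)}.$$
Now interchange the sums. ◇

For a simple group $S$, let $k^*(S)$ be the number of orbits of $\operatorname{Aut}(S)$ on $S$. By Brauer's permutation lemma this is also the number of orbits on $\operatorname{Irr}(S)$. As $|S|$ has at least three prime divisors, $k^*(S)\ge4$. Put
$$\Lambda(S)=k^*(S)\,|\operatorname{Out}(S)|.$$

**2.3 Lemma.** *Let $G$ have trivial solvable radical and socle $N=S_1\times\dots\times S_m$, with the $S_i$ simple. Then $k(G)\le\prod_i\Lambda(S_i)$.*

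*Proof.* Let $K$ be the kernel of the action of $G$ on $\{S_1,\dots,S_m\}$. Since $C_G(N)=1$, we have
$$N\le K\le A:=\prod_i\operatorname{Aut}(S_i).$$
Call an $A$-orbit on $\operatorname{Irr}(N)$ a *type*. A type is given by an $m$-tuple whose $i$th entry is an $\operatorname{Aut}(S_i)$-orbit on $\operatorname{Irr}(S_i)$. For $\chi\in\operatorname{Irr}(K)$, all constituents of $\chi_N$ lie in one type, which we call the type of $\chi$.

The type containing $\theta$ has $|A:A_\theta|$ members, and each of them lies under at most $|A_\theta:N|$ irreducible characters of $K$. So at most $|A:N|$ characters of $K$ have any given type.

If $g\in G$ fixes $\chi$, then it fixes the type of $\chi$. A type fixed by $g$ is determined by one entry from each cycle of $g$. Since $k^*(S_i)\ge4$, the number of such types is at most $4^{-\operatorname{ind}(g)}\prod_ik^*(S_i)$. Therefore
$$4^{\operatorname{ind}(g)}|\operatorname{Irr}_g(K)|\le|A:N|\prod_ik^*(S_i)=\prod_i\Lambda(S_i),$$
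and 2.2 applies. ◇

## 3. A lower bound for the Sylow class numbers

For a prime $p$ put
$$\beta_p=p^{1/(p-1)},\qquad w_p=p/\beta_p.$$
A Sylow $p$-subgroup of the symmetric group of degree $m\ge1$ has order at most $\beta_p^{\,m-1}$. The numbers $\beta_p$ decrease and the numbers $w_p$ increase with $p$. We have
$$w_3=\sqrt3,\quad w_5>3.34,\quad w_7>5.06,\quad w_{11}>8.65,\quad w_{13}>10.49,\quad w_{17}>14.24.$$
Together with $\beta_{17}<6/5$, these values show that
$$w_p\ge\tfrac56(p-1)\qquad\text{for all primes }p\ge5.\tag{1}$$

Let $S$ be simple and let $p$ divide $|S|$. Choose a Sylow $p$-subgroup $\tilde Q$ of $\operatorname{Aut}(S)$, and let $\tau_p(S)$ be the number of conjugacy classes of $\tilde Q$ contained in $Q=\tilde Q\cap S$. Put
$$\omega_p(S)=\frac{\tau_p(S)}{\beta_p},\qquad\Omega(S)=\prod_{p\mid|S|}\omega_p(S).$$

**3.1 Lemma.** *Let $G\ne1$ and $N=S_1\times\dots\times S_m$ be as in 2.3. Then $\prod_pk(G_p)>\prod_i\Omega(S_i)$.*

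*Proof.* Write $N=\prod_jT_j^{m_j}$ with the $T_j$ pairwise nonisomorphic simple groups. Then
$$G\le\operatorname{Aut}(N)=\prod_j\operatorname{Aut}(T_j)\wr\operatorname{Sym}(m_j).$$
Let $P$ be a Sylow $p$-subgroup of $\operatorname{Aut}(N)$ containing $G_p$. Then $P\cap N=G_p\cap N$, so $k(G_p)$ is at least the number of $P$-classes in $P\cap N$.

This number does not depend on the choice of $P$. So we may take $P=\prod_j\tilde Q_j\wr R_j$, where $\tilde Q_j$ and $R_j$ are Sylow $p$-subgroups of $\operatorname{Aut}(T_j)$ and $\operatorname{Sym}(m_j)$. If $p\nmid|T_j|$, the $j$th factor contributes 1. Otherwise it contributes the number of $R_j$-orbits on the $m_j$-tuples from a set of size $\tau_p(T_j)$, which is at least
$$\tau_p(T_j)^{m_j}/|R_j|\ \ge\ \beta_p\,\omega_p(T_j)^{m_j}.$$
Multiply over all $j$ and $p$. ◇

**3.2 Lemma.** *With the above notation, let $|Q|=p^a$. Then*

(a) $\omega_p(S)\ge(1+(p-1)a)/\beta_p\ge w_p\ge1$;

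(b) $\omega_p(S)\ge k(Q)/(\beta_p\,|\operatorname{Out}(S)|_p)$.

*Proof.* Take a chief series of $\tilde Q$ through $Q$. Each of the $a$ factors below $Q$ is central of order $p$, so its $p-1$ nontrivial cosets are normal subsets of $\tilde Q$. These subsets are pairwise disjoint and do not contain 1, which gives (a). Part (b) holds because $|\tilde Q:Q|=|\operatorname{Out}(S)|_p$. ◇

## 4. The simple groups

The aim of this section is to prove $\Lambda(S)\le\Omega(S)$ for every simple group $S$. We write $\omega_p$ for $\omega_p(S)$. By 3.2(a), any of these factors may be omitted from a lower bound for $\Omega(S)$.

**4.1 Lemma.** *$\Lambda(A_n)\le\Omega(A_n)$ for $n\ge5$.*

*Proof.* By 3.2 we have
$$\Lambda(A_5)=8<\tfrac32\sqrt3\,w_5\le\Omega(A_5),\qquad\Lambda(A_6)=20<2\cdot\tfrac9{\sqrt3}\,w_5\le\Omega(A_6).$$

Let $n\ge7$, and let $\pi(n)$ be the number of partitions of $n$. Then $\Lambda(A_n)\le2\pi(n)$ and $\omega_2\ge2$. For an odd prime $p\le n$ put $j=\lfloor n/p\rfloor$. A Sylow $p$-subgroup of $A_n$ is $C_p\wr R$, with $R$ a Sylow $p$-subgroup of $\operatorname{Sym}(j)$. It has at least $p^j/|R|$ classes, so $\omega_p\ge w_p^j$. Thus it suffices to show that
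$$u_n:=w_3^{\lfloor n/3\rfloor}w_5^{\lfloor n/5\rfloor}w_7^{\lfloor n/7\rfloor}\ge\pi(n).$$
For $n\le15$ this follows from $u_7>50>\pi(9)=30$ and $u_{10}>290>\pi(15)=176$. For $n\ge16$, the inequality $\lfloor n/p\rfloor\ge(n-p+1)/p$ gives
$$\ln u_n\ge0.656n-2.73>0.482n.$$
On the other hand $\pi(n)\le\pi(n-1)+\pi(n-2)$, so $\ln\pi(n)\le n\ln\frac{1+\sqrt5}2<0.482n$. ◇

**4.2 Lemma.** *$\Lambda(S)\le\Omega(S)$ if $S$ is sporadic or occurs in the following table.*

| $S$ | order | $k(S)$ | order of $\operatorname{Out}(S)$ | lower bound for $\Omega(S)$ |
|---|---|---|---|---|
| $L_3(4)$ | $2^6\cdot3^2\cdot5\cdot7$ | 10 | 12 | 170 |
| $U_3(4)$ | $2^6\cdot3\cdot5^2\cdot13$ | 22 | 4 | 380 |
| $U_4(2)$ | $2^6\cdot3^4\cdot5$ | 20 | 2 | 60 |
| $U_4(3)$ | $2^7\cdot3^6\cdot5\cdot7$ | 20 | 8 | 500 |
| $U_5(2)$ | $2^{10}\cdot3^5\cdot5\cdot11$ | 47 | 2 | 1000 |
| $U_6(2)$ | $2^{15}\cdot3^6\cdot5\cdot7\cdot11$ | 46 | 6 | 8700 |
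| $Sp_6(2)$ | $2^9\cdot3^4\cdot5\cdot7$ | 30 | 1 | 430 |
| $P\Omega_8^+(2)$ | $2^{12}\cdot3^5\cdot5^2\cdot7$ | 53 | 6 | 1200 |
| $P\Omega_8^+(3)$ | $2^{12}\cdot3^{12}\cdot5^2\cdot7\cdot13$ | 114 | 24 | 29000 |
| ${}^3D_4(2)$ | $2^{12}\cdot3^4\cdot7^2\cdot13$ | 35 | 3 | 3300 |
| ${}^2F_4(2)'$ | $2^{11}\cdot3^3\cdot5^2\cdot13$ | 22 | 2 | 1500 |
| $M_{11}$ | $2^4\cdot3^2\cdot5\cdot11$ | 10 | 1 | 200 |
| $M_{12}$ | $2^6\cdot3^3\cdot5\cdot11$ | 15 | 2 | 400 |
| $J_2$ | $2^7\cdot3^3\cdot5^2\cdot7$ | 21 | 2 | 490 |

*Proof.* The last column is obtained from the order by 3.2(a), and it exceeds $k(S)|\operatorname{Out}(S)|$ in each row. Every other sporadic group has at most 194 classes and $|\operatorname{Out}(S)|\le2$. Its order is divisible by 24 and by at least three primes greater than 3. So
$$\Lambda(S)\le388<2w_3w_5w_7w_{11}\le\Omega(S).\qquad\diamond$$

The next lemma compensates for field automorphisms. For $q=p^f$ put
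$$\eta=\begin{cases}1&\text{if }f=1,\\5/6&\text{if }q=4,\\25/18&\text{otherwise.}\end{cases}$$

**4.3 Lemma.** *The product of the $w_t$, over the primes $t\ge5$ dividing $q^2-1$, is at least $\eta ff_p$.*

*Proof.* This is trivial for $f=1$. If $f=2$, a prime modulo which $p$ has order 4 contributes at least $10/3$, which is enough. If $q=8$, use $w_7>25/6$. If $q=64$, use $w_7w_{13}>50$. In all other cases there are primes modulo which $p$ has order $f$ and $2f$. By (1) they contribute at least $\frac56f\cdot\frac56\cdot2f=\frac{25}{18}f^2$. ◇

**4.4 Lemma.** *$\Lambda(S)\le\Omega(S)$ if $S$ is of Lie type.*

*Proof.* We may assume that $S$ is not isomorphic to a group in 4.1 or 4.2. Let $S$ be defined over the field of order $q=p^f$, and let $U$ be a Sylow $p$-subgroup. We regard $L_3(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $L_2(7)$, $U_3(3)$ and $L_2(8)$.

*Suzuki and Ree groups.* Let $S$ be ${}^2B_2(q)$, ${}^2F_4(q)$ or ${}^2G_2(q)$. Then $|\operatorname{Out}(S)|=f\ge3$ is odd. The class numbers are $q+3$, $q^2+4q+17$ and $q+8$ respectively [3, Table 1], and $U$ has an abelian quotient of order $u=q$, $q^2$ and $q$ respectively.

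In the first two cases $\Lambda(S)\le2uf$ and $\omega_2\ge u/2$. The order of $S$ is divisible by 5 and by a prime modulo which 2 has order $4f$. So $\Omega(S)\ge\frac u2\cdot3\cdot\frac{10}3f=5uf$. In the third case 3.2 and 4.3 give
$$\Omega(S)\ge\frac q{\sqrt3f_3}\cdot2\cdot\frac{25}{18}ff_3>1.6\,qf>(q+8)f.$$

*A sufficient condition for the other groups.* Let $r$ be the rank of the underlying algebraic group. Write $|\operatorname{Out}(S)|=dfg$, where $d$ is the order of the group of diagonal outer automorphisms and is prime to $p$. The values of $g$ are:

- $g=6$ for $P\Omega_8^+(q)$, and $g=3$ for ${}^3D_4(q)$;
- $g=2$ for $L_n(q)$ and $U_n(q)$ with $n\ge3$, for the other groups $P\Omega^\pm_{2n}(q)$, and for $E_6(q)$, ${}^2E_6(q)$, $Sp_4(2^f)$, $F_4(2^f)$ and $G_2(3^f)$;
- $g=1$ otherwise.

The group $U$ has an abelian quotient of order $q^r$, so $\omega_p\ge q^r/(\beta_pf_pg_p)$. Every prime dividing $q(q^2-1)$ divides $|S|$. Put
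$$c=\frac{d\,k(S)}{q^r},\qquad Y=\frac\eta{\beta_p}\prod_{t\in\{2,3\}\setminus\{p\}}\omega_t,\qquad\Pi=\prod_{t\mid|S|,\ t\nmid q(q^2-1)}\omega_t,$$
where $t$ runs over primes. By 4.3 we have $\Omega(S)\ge q^rfY\Pi/g_p$, while $\Lambda(S)\le cq^rfg$. So it suffices to prove
$$Y\Pi\ge c\,g\,g_p.\tag{2}$$

We use the following bounds of Fulman and Guralnick [3, Theorem 1.1 and Table 2]:
$$k(S)\le27.2\,q^r,\qquad k(L_n(q))\le2.5\,q^{n-1},\qquad k(U_n(q))\le8.26\,q^{n-1}.$$

For $e\ge3$ and $(q,e)\ne(2,6)$, let $t_e$ be a prime modulo which $q$ has order $e$. Choose $t_4$ so that $p$ has order $4f$ modulo $t_4$. Then $t_4\ge13$ if $f\ge2$. The primes $t_3$ and $t_6$ are distinct and congruent to 1 modulo 6. Hence, when these primes divide $|S|$, their contributions to $\Pi$ are as follows:

- $t_4$ with one of $t_3,t_6$ gives more than $16.9$, and more than 53 if $f\ge2$;
- $t_3$ and $t_6$ give more than 53;
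- $t_3,t_4,t_6$ give more than 177, and more than 555 if $f\ge2$.

*Case 1: $S=L_2(q)$, with $q\ge7$ and $q\ne9$.* Here $g=1$. Also $c=(q+1)/q$ for even $q$, and $c=(q+5)/q$ for odd $q$. If $p\ge5$, then
$$Y\ge\tfrac32\sqrt3/\beta_5>1.73>12/7\ge c.$$
If $p\le3$, then $Y\ge\frac{25}{18}\cdot\frac{\sqrt3}2>1.2>32/27\ge c$.

*Case 2: $S=L_3(q)$ or $U_3(q)$, with $q\ge3$ and $q\ne4$.* By [10] we have $d\,k(S)\le q^2+q+12$. One of $t_3,t_6$ divides $|S|$, so $\Pi>5$. If $q$ is odd, then 16 divides $|S|$, so $Y>1.44$ and $Y\Pi>7>2c$. If $q$ is even, then $Y>1.2$ and $Y\Pi>6>4c$.

In all remaining cases the order formulas show that $2^6$ divides $|S|$ if $p\ne2$, and that 9 divides $|S|$ if $p\ne3$. Therefore
$$Y>1.2\ \ (p=2),\qquad Y>2\ \ (p=3),\qquad Y>6.7\ \ (p\ge5).$$

*Case 3: $S=PSp_4(q)$, with $q\ge4$.* (Recall that $PSp_4(3)\cong U_4(2)$.) The group $Sp_4(q)$ has $q^2+5q+10$ classes for odd $q$, and $q^2+2q+3$ classes for even $q$ [11, 13]. For odd $q$ we get $cgg_p\le4.8<2w_5<Y\Pi$. For even $q$ we get $cgg_p\le6.75<1.2\,w_{13}<Y\Pi$.

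*Case 4: $S=L_n(q)$, with $n\ge4$.* Condition (2) holds if $\Pi\ge8.4d$ for even $q$, and if $\Pi\ge2.5d$ for odd $q$. The primes $t_3,t_4$ give $\Pi>16.9$, which suffices if $n=4$ or $q=2$. Otherwise $t_n$ gives a further factor of at least $5n/6$ by (1). Then $\Pi>14n\ge14d$.

*Case 5: $q=2$ and $S$ is not linear.* As $S$ is not in the table, its order is divisible by 5, by 7, and by 17 or 43. So $\Pi\ge w_5w_7w_{17}>240$. Also $Y>1.44$ and $dgg_2\le12$. Hence $Y\Pi>345>27.2\cdot12$.

From now on $q\ge3$.

*Case 6: $S=U_n(q)$, with $n\ge4$ and $S\ne U_4(3)$.* Condition (2) holds if $\Pi$ is at least $27.6d$, $8.3d$ or $2.5d$, according as $p=2$, $p=3$ or $p\ge5$. The primes $t_4,t_6$ contribute more than $16.9$, and more than 53 if $f\ge2$. This suffices for $n=4$. For $n\ge5$, let $j$ be the odd member of $\{n-1,n\}$. Then $t_{2j}$ gives a further factor of at least $5j/3>n\ge d$, which again suffices.

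*Case 7: $S=G_2(q)$.* Here $\Pi>53$. Moreover $cgg_p\le54.4$ if $p=3$, and $cgg_p\le27.2$ otherwise. So (2) holds.

*Case 8: $S=PSp_{2n}(q)$ or $\Omega_{2n+1}(q)$ with $n\ge3$, or $S={}^3D_4(q)$.* Here $\Pi>177$, where for ${}^3D_4(q)$ we use $t_{12}$ in place of $t_4$. We have $dgg_p\le3$ for even $q$ and $dgg_p\le9$ for odd $q$. So (2) follows from $212>27.2\cdot3$ and $354>27.2\cdot9$.

*Case 9: $S=P\Omega_8^+(q)$, with $q\ge4$.* If $p\ge5$, then $Y\Pi>6.7\cdot177>27.2\cdot24$. If $p\le3$, then $f\ge2$ and $\Pi>555$. For $p=2$ this gives $Y\Pi>666>27.2\cdot12$. For $p=3$ the order of $S$ is divisible by $2^{12}$, so $Y>3.75$ and $Y\Pi>2080>27.2\cdot72$.

*Case 10: all other groups.* These are the remaining groups $P\Omega_{2n}^\pm(q)$ with $n\ge4$, and $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$. Their orders are divisible by $t_3,t_4,t_6$ and by $t_8\ge17$. Hence $\Pi>2500$, while $cgg_p\le27.2\cdot12$. ◇

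## 5. The main result

We can now prove Theorem A.

**5.1 Theorem.** *Let $G\ne1$ be a finite group with trivial solvable radical. Then $k(G)<\prod_pk(G_p)$.*

*Proof.* Let $S_1,\dots,S_m$ be the simple factors of the socle of $G$. By 4.1, 4.2, 4.4 and the classification of finite simple groups, $\Lambda(S_i)\le\Omega(S_i)$ for all $i$. With 2.3 and 3.1 we obtain
$$k(G)\le\prod_i\Lambda(S_i)\le\prod_i\Omega(S_i)<\prod_pk(G_p).\qquad\diamond$$

The weights in 2.2 matter for $S=A_5$, where we have compared $\Lambda(S)=8$ with $\Omega(S)>8.68$. Gallagher's inequality, combined with the bound $5^{(m-1)/3}$ of Garonzi and Maróti [5] for permutation groups of degree $m\ge4$, would give only $7\cdot5^{1/3}>11$ for each simple factor.

We close with an example showing that, once a solvable radical is allowed, there is no constant factor to spare.

**5.2 Example.** Let $H\ne1$ be any finite group. For each prime $p$ dividing $|H|$, let $V_p$ be the sum of $j$ copies of the regular $\mathbb F_pH$-module. Put $V=\bigoplus_pV_p$ and $G=V\rtimes H$. As $j\to\infty$, the proportion of linear characters of $V$ lying in regular $H$-orbits tends to 1, so $k(G)\sim|V|/|H|$. In the same way $k(G_p)=k(V_p\rtimes H_p)\sim|V_p|/|H_p|$. Hence
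$$k(G)\Big/\prod_pk(G_p)\longrightarrow1.$$
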